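\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Counting Proof that Random Reed--Solomon Codes Approach the Half-Singleton Bound over Linear-Sized Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Con, Guo, Li, and Zhang (ICALP 2025) that random Reed--Solomon codes over linear-sized fields are nearly optimal linear codes for insertions and deletions. Specifically, if $q\ge n+2^{4/\eps}(k-1)$, then all but a $2^{-n}$ fraction of the evaluation vectors give an $[n,k]_q$ code that corrects $(1-\eps)n-2k+1$ adversarial insdel errors.

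This field size was obtained by Verma, Hollanti, and Tajeddine (2026), whose proof is the simplest earlier one that we know. Like the original, it shows that a certain random matrix has full rank. We keep its outline but count the failing evaluation vectors directly. The two polynomials that make one vector fail also constrain other failing vectors with the same prefix, and these polynomials are automatically nondegenerate. As a result, we need no matrices, no search for a suitable kernel vector, and no restriction on or reordering of the matched positions.
\end{abstract}

\section{Introduction}

An error-correcting code lets a receiver recover a message from a corrupted transmission. In the insertion-deletion (\emph{insdel}) model, the adversary may remove symbols and add new ones, so the receiver no longer knows which coordinate a symbol came from. Linear codes pay for this loss of synchronization with half of their rate. It is then natural to ask whether Reed--Solomon codes, which are optimal for substitutions, are also the best linear codes for insdel errors.

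Con, Guo, Li, and Zhang \cite{CGLZ25} proved that, for random evaluation points and up to an arbitrarily small gap, the answer is yes over fields of size linear in the length. This note proves their theorem from two facts: a strictly decreasing chain of subspaces is no longer than the ambient dimension allows, and a nonzero polynomial of degree less than $k$ has fewer than $k$ roots.

\subsection{Previous works}

\paragraph{Linear insdel codes.}
The study of adversarial insdel errors goes back to Levenshtein \cite{Lev66}. Nonlinear codes over large constant-sized alphabets can approach the Singleton bound \cite{HS21}, but linear codes cannot \cite{AGFC07}. The \emph{half-Singleton bound} of Cheng, Guruswami, Haeupler, and Li \cite{CGHL21} limits an $[n,k]$ linear code with $2k-1\le n$ to $n-2k+1$ insdel errors.

\paragraph{Reed--Solomon codes against insdel errors.}
The order of the evaluation points matters in this model, so we treat them as a vector.

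\begin{defn}[Reed--Solomon code]
Let $1\le k\le n\le q$, and let $\Omega$ be the set of vectors in $\Fq^n$ with pairwise distinct coordinates. For $\alpha\in\Omega$, put
\[
\RS_{n,k}(\alpha):=\{(f(\alpha_1),\dots,f(\alpha_n)) : f\in\Fq[X],\ \deg f<k\}.
\]
A \emph{random RS code} is $\RS_{n,k}(\alpha)$ with $\alpha$ uniform in $\Omega$.
\end{defn}

Con, Shpilka, and Tamo \cite{CST23} showed that RS codes meet the half-Singleton bound exactly over exponentially large fields. They turned a common subsequence of two codewords into a linear system, whose matrix is now called a \emph{$V$-matrix}, and proved that its determinant is a nonzero polynomial in the evaluation points. Allowing a gap of $\eps n$ errors, \cite{CGLZ25} reduced the field size to $n+2^{O(1/\eps^2)}k$. That proof uses the determinant lemma, a decomposition of the matched positions into chains, and an algorithm that replaces faulty chains by spare ones.

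The closest work to ours is by Verma, Hollanti, and Tajeddine \cite{VHT26a}. They dispensed with determinants and chains by exposing the $V$-matrix one row at a time, and improved the field size to $n+2^{4/\eps}(k-1)$. Their argument covers general evaluation codes, including algebraic geometry codes; see \cite{VHT26b} for references to further work on those codes. Random RS codes have also been studied against coordinate permutations combined with insdel errors \cite{ZSZG26}.

\paragraph{List-decodable (Hamming) codes.}
The method of revealing evaluation points in turn and taking a union bound over short certificates of failure comes from work on list decoding \cite{GZ23,AGL24}. Levi, Mosheiff, and Shagrithaya \cite{LMS24} follow the dimension of a space of solutions as the points are revealed. We use these ideas, but no result from these papers.

\subsection{Our results}

We give a new proof of the following theorem.

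\begin{thm}[Informal, details in Theorem~\ref{thm:main}]\label{thm:informal}
Over a field of size at least $n+2^{O(1/\eps)}k$, a random RS code of length $n$ and dimension $k$ corrects $(1-\eps)n-2k+1$ adversarial insdel errors with high probability.
\end{thm}

Theorem~\ref{thm:main} contains the main theorem of \cite{CGLZ25}, with the same success probability $1-2^{-n}$ and for all $n$, $k$, and $\eps$. Its parameters are those of \cite{VHT26a}. Our contribution is the proof, which is self-contained and consists of two short lemmas and a union bound.

\subsection{Proof overview}

A common subsequence of length $\ell$ between two codewords is a list of equations $f(\alpha_{I_s})=g(\alpha_{J_s})$, $s=1,\dots,\ell$, which are linear in the $2k$ coefficients of $f$ and $g$. When $\ell\approx 2k+\eps n$, about $\eps n$ of them must follow from earlier ones. We want each such equation to leave only $k-1$ choices for one evaluation point.

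\paragraph{Row exposure.}
Two observations are taken from \cite{VHT26a}. First, every equation involves an evaluation point that no earlier equation involves. Second, if an equation follows from the earlier ones, then any solution of the earlier ones yields a polynomial that vanishes at the new point.

The difficulty is that this polynomial can be zero. For example, this happens when $I_s=J_s$ and the chosen solution has $f=g$. To find a solution that works, \cite{VHT26a} restricts to index sequences with $I_s=J_s$ for at most $k-1$ values of $s$, moves those rows to the top of the matrix, and checks that every row still has a new point. It then treats the initial rows separately, and proves for the remaining rows that a suitable kernel vector exists.

\paragraph{Borrowing a solution.}
We avoid all of these steps by counting only the vectors that actually fail. If a prefix of $\alpha$ has no failing completion, it contributes nothing to the count. If it has one, that completion comes with polynomials $f\ne g$ satisfying all $\ell$ equations. Since $\ell\ge k$, neither is constant, so they cannot yield the zero polynomial. They also satisfy the early equations for every other completion of the prefix, because those equations depend on the prefix alone. We can therefore borrow this pair to constrain the next coordinate. The product rule then finishes the count, with no conditioning.

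\subsection{Future research directions}

\begin{enumerate}
\item \emph{Dependence on the gap.} The factor $2^{O(1/\eps)}$ arises because about $\eps n$ constrained coordinates must pay for $2^{O(n)}$ certificates. Does $q=n+\mathrm{poly}(1/\eps)\,k$ suffice?
\item \emph{List decoding.} A half-Singleton bound for list decoding is proved in \cite{VHT26b}. Can a count like ours show that random RS codes approach it?
\end{enumerate}

\section{Notation and Preliminaries}

We write $[n]=\{1,\dots,n\}$. An \emph{increasing subsequence} of length $\ell$ is a tuple $I\in[n]^\ell$ with $I_1<\dots<I_\ell$. A code \emph{corrects $t$ insdel errors} if no word can be reached from two distinct codewords using at most $t$ insertions and deletions in total from each. We need one direction of the standard link with common subsequences.

\begin{lemma}\label{lem:lcs}
Let $1\le\ell\le n$. If a code of length $n$ fails to correct $n-\ell$ insdel errors, then two distinct codewords have a common subsequence of length $\ell$.
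\end{lemma}

\begin{proof}
Suppose $w$ is reached from $c$ by $a$ insertions and $d$ deletions, and from $c'\neq c$ by $a'$ insertions and $d'$ deletions, where $a+d$ and $a'+d'$ are at most $n-\ell$. The symbols of $w$ that were inserted in neither process form a common subsequence of $c$ and $c'$. Since $|w|=n+a-d=n+a'-d'$, its length is at least
\[
|w|-a-a'=n-\tfrac12(a+d+a'+d')\ge\ell. \qedhere
\]
\end{proof}

\section{Achieving Linear Alphabet Size}

\subsection{Counting the failing evaluation vectors}

Fix positive integers $k$ and $r$ such that $\ell:=2k-2+r\le n\le q$. Given $\alpha\in\Omega$ and increasing subsequences $I,J\in[n]^\ell$, consider the system
\begin{equation}\label{eq:system}
f(\alpha_{I_s})=g(\alpha_{J_s})\qquad(s=1,\dots,\ell).
\end{equation}
The unknown is a pair $(f,g)$ of polynomials of degree less than $k$, and the equations are homogeneous and linear in its $2k$ coefficients. Call the $s$-th equation \emph{redundant} if every pair that satisfies the first $s-1$ equations also satisfies it.

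\begin{defn}[Certificate]
A triple $(I,J,S)$, where $S\subseteq[\ell]$ has size $r$, is a \emph{certificate} for $\alpha$ if \eqref{eq:system} has a solution with $f\neq g$ and the $s$-th equation is redundant for every $s\in S$.
\end{defn}

\begin{lemma}\label{lem:exists}
If $\RS_{n,k}(\alpha)$ fails to correct $n-\ell$ insdel errors, then $\alpha$ has a certificate.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lcs}, there are $I,J$ for which \eqref{eq:system} has a solution $(f,g)$ with $f\ne g$. The pair $(1,1)$ is an independent solution, so the solution space has dimension at least $2$. Impose the equations in order, starting from dimension $2k$. Each equation that is not redundant lowers the dimension, so there are at most $2k-2$ of those. At least $r$ equations are therefore redundant.
\end{proof}

\begin{lemma}\label{lem:count}
Each triple $(I,J,S)$ is a certificate for at most a $\bigl(\frac{k-1}{q-n+1}\bigr)^r$ fraction of $\Omega$.
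\end{lemma}

\begin{proof}
Let $B$ be the set of vectors with this certificate, and put $m_s:=\max(I_s,J_s)$. Since $I$ and $J$ are increasing, $m_1<\dots<m_\ell$. In particular, the first $s-1$ equations involve only the first $m_s-1$ coordinates of the evaluation vector.

Fix $s\in S$ and $\beta\in B$, and let $(f,g)$ with $f\neq g$ solve the system for $\beta$. Neither $f$ nor $g$ is constant, since otherwise $f-g$ would vanish at all $\beta_{J_t}$ or at all $\beta_{I_t}$, which are $\ell\ge k$ distinct points. Hence
\[
h(X):=\begin{cases}
f(X)-g(\beta_{J_s}) & \text{if } I_s>J_s,\\
f(\beta_{I_s})-g(X) & \text{if } I_s<J_s,\\
f(X)-g(X) & \text{if } I_s=J_s
\end{cases}
\]
is a nonzero polynomial of degree less than $k$. Now let $\alpha\in B$ agree with $\beta$ in the first $m_s-1$ coordinates. The first $s-1$ equations are the same for $\alpha$ and $\beta$, so $(f,g)$ satisfies them. The $s$-th equation is redundant for $\alpha$, so $(f,g)$ satisfies it too. This says that $h(\alpha_{m_s})=0$.

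Count the members of $B$ by choosing their coordinates from left to right. Given the earlier coordinates, the $m$-th has at most $q-m+1$ possible values, and we have just shown that it has at most $k-1$ when $m=m_s$ with $s\in S$. Since $|\Omega|=\prod_{m=1}^n(q-m+1)$, we obtain
\[
\frac{|B|}{|\Omega|}\le\prod_{s\in S}\frac{k-1}{q-m_s+1}\le\left(\frac{k-1}{q-n+1}\right)^r. \qedhere
\]
\end{proof}

\subsection{Putting it together}

\begin{thm}[Detailed version of Theorem~\ref{thm:informal}]\label{thm:main}
Let $\eps\in(0,1)$, let $1\le k\le n$ be integers, and let $q\ge n+2^{4/\eps}(k-1)$ be a prime power. For $\alpha$ uniform in $\Omega$, with probability at least $1-2^{-n}$, the code $\RS_{n,k}(\alpha)$ corrects at least $(1-\eps)n-2k+1$ adversarial insdel errors.
\end{thm}

\begin{proof}
Take $r=\lfloor\eps n\rfloor+1$ and $\ell=2k-2+r$, so that $n-\ell\ge(1-\eps)n-2k+1$. If $\ell>n$, the claim is vacuous. Otherwise, Lemmas~\ref{lem:exists} and~\ref{lem:count} show that the code fails to correct $n-\ell$ errors with probability at most
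\begin{equation}\label{eq:bound}
\binom{n}{\ell}^2\binom{\ell}{r}\left(\frac{k-1}{q-n+1}\right)^r.
\end{equation}
As $r>\eps n$, this is at most $2^{3n}\cdot 2^{-4r/\eps}\le 2^{-n}$.
\end{proof}

Since $2^{4/\eps}\le2^{4/\eps^2}$, the theorem applies whenever $q\ge n+2^{c/\eps^2}k$ with $c=4$, which is the hypothesis of \cite{CGLZ25}. We close with two remarks that are not needed for the proof.

\begin{rmk}[The exact bound]
For $r=1$, the quantity \eqref{eq:bound} is less than $1$ once $q\ge n+2k^2\binom{n}{2k-1}^2$. This recovers the theorem of \cite{CST23} that some RS code corrects $n-2k+1$ errors.
\end{rmk}

\begin{rmk}[Other evaluation codes]
As in \cite{VHT26a}, replace the polynomials by a $k$-dimensional space of functions on a finite set $\mathcal X$ that contains the constants and whose nonzero members have at most $Z$ zeros. If $\ell>Z$, the same proof gives \eqref{eq:bound} with $Z/(|\mathcal X|-n+1)$ in place of $(k-1)/(q-n+1)$. The exponent is still $r=\ell-2k+2$. The corresponding exponent in \cite[Section~III]{VHT26a} is $r-(n-k+1-d)$, where $d$ is the minimum Hamming distance. So borrowing a solution also removes the Singleton defect from the exponent.
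\end{rmk}

\end{document}
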